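\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\abs}[1]{\left\vert{#1}\right\vert}
\DeclareMathOperator{\age}{age}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Infinite series of projective orbifold hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the structural assertions in Brown and Kasprzyk's classification of quasismooth fourfold hypersurfaces. The proof uses no computer and works in every dimension. In particular it establishes the conjecture of Johnson and Koll\'ar on infinite series of anticanonically embedded hypersurfaces, and it bounds the degree of the sporadic cases explicitly. We reduce the numbers of families to a finite enumeration, but do not recompute them.
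\end{abstract}
\maketitle

\section{Introduction}
Let $F\in\C[x_1,\dots,x_s]$ be homogeneous of degree $d$ for positive integral weights $a_1,\dots,a_s$. The hypersurface $X\colon(F=0)\subset\P(a_1,\dots,a_s)$ is \emph{quasismooth} if $F$ has no critical point other than the origin. We write $X_d$ for a general hypersurface of degree $d$, and count each family once. A quasismooth $X$ is \emph{well-formed} if
\begin{equation}\label{eq!wf}
\text{any $s-1$ weights have gcd $1$, and the gcd of any $s-2$ weights divides $d$.}
\end{equation}
The points of $X$ with nontrivial stabiliser then have codimension at least two, and $\omega_X=\cO_X(k)$ with $k=d-\sum a_i$; see~\cite[6.9--6.14]{IF}. Throughout we assume that $s\ge4$ and $k\ge-1$, and we set
\[
C=s+2+\abs{k}.
\]

Brown and Kasprzyk~\cite[Theorems~1.1--1.3]{BK} classify these hypersurfaces when $s=6$ and $k=1$, $0$, or~$-1$, and deduce the Johnson--Koll\'ar conjecture for fourfolds~\cite[Corollary~1.4]{BK}. Their search, run on a computing cluster, produces polyhedra of candidate weights, which are cut down by a collection of special tests. When $k=-1$ there remain $1615$ series. Of these, $18$ are removed by hand, and the others are compared with a list of Calabi--Yau threefolds.

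We replace this analysis by one statement, Lemma~\ref{lem!gap}: a large gap in the sequence of weights forces $X$ to have the shape predicted by Johnson and Koll\'ar. This gives a complete proof of~\cite[Corollary~1.4]{BK}, and of the assertions of~\cite[Theorems~1.1--1.3]{BK} apart from the numbers of families, in every dimension. \emph{We do not give a new proof of those numbers.} In~\S\ref{sec!four} we identify each of them with the size of an explicit finite set, but evaluating it still needs a computer, and we have not done so.

\subsection{Canonical and Calabi--Yau hypersurfaces}
Finiteness for $k=0$ goes back to Kreuzer--Skarke~\cite[Theorem~2]{KS}, and Johnson--Koll\'ar~\cite[\S4]{JK2} prove it for each $k\ge0$. Both arguments pass to a limit, and give no bound.

\begin{thm}[Canonical and Calabi--Yau hypersurfaces]\label{thm!cy}
Let $X\subset\P(a_1,\dots,a_s)$ be a well-formed, quasismooth hypersurface of degree $d$ with $k\ge0$. Then $d\le C^{2^s-1}$, so there are finitely many families for each $s$ and $k$. If $k=0$ then $X$ has canonical singularities and $H^i(X,\cO_X)=0$ for $0<i<\dim X$. If $k=1$ and $X$ has canonical singularities, then every quasismooth member of its family has terminal singularities.
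\end{thm}

The bound is far from sharp. However, any bound must be doubly exponential: Esser--Totaro--Wang~\cite[Proposition~3.1]{ETW} give examples with $k=0$ and $d>2^{2^{s-2}}$.

\subsection{Fano hypersurfaces}
For positive integers $b=(b_1,\dots,b_{s-2})$ and $h$, write $c=\sum b_i$ and
\[
X(b,h)=X_{2hc}\subset\P(hc-1,hb_1,\dots,hb_{s-2},2).
\]
This has $k=-1$. We call $b$ \emph{admissible} if any $s-3$ of the $b_i$ have gcd~$1$ and the hypersurface $T_{2c}\subset\P(b_1,\dots,b_{s-2})$ is quasismooth.

\begin{thm}[Fano hypersurfaces]\label{thm!fano}
Fix $s\ge4$. There are finitely many admissible $b$, and for each of them $X(b,h)$ is well-formed and quasismooth for all odd $h\ge1$. Conversely, if $X_d\subset\P(a_1,\dots,a_s)$ is well-formed and quasismooth with $\omega_X=\cO_X(-1)$ then, up to the order of the weights, exactly one of the following holds:
\begin{enumerate}
\item
$X_d=X(b,h)$ for an admissible $b$ and an odd $h\ge1$;
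\item
$X_d$ is one of finitely many sporadic cases, all of which have $d\le(s+3)^{2^s-1}$.
\end{enumerate}
Any such $X_d$ with canonical singularities has $\Q$-factorial terminal singularities. No $X(b,h)$ in~\textup{(1)} with $h\ge3$ has canonical singularities.
\end{thm}

\subsection{The Johnson--Koll\'ar conjecture}
Johnson and Koll\'ar~\cite[\S2]{JK2} construct the series $X(b,h)$ and conjecture that there are no others. For surfaces, threefolds, and fourfolds this is read off from the computer classifications in~\cite{JK}, \cite{JK2}, and~\cite{BK} respectively. We know of no earlier proof in any higher dimension. We use the formulation of~\cite[\S1.4]{BK}.

\begin{cor}\label{cor!jk}
The Johnson--Koll\'ar conjecture holds in every dimension $s-2\ge2$. That is, suppose that a line in $\Q^{s+1}$ contains infinitely many points $(a_1,\dots,a_s,d)$ for which $X_d$ is well-formed and quasismooth with $\omega_X=\cO_X(-1)$. Then, after reordering the weights, these hypersurfaces are the $X(b,h)$ for a single admissible $b$ and $h=1,3,5,\dots$.
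\end{cor}

\subsection{A series of del Pezzo surfaces}
The method can be seen in the surfaces
\[
X_{4h}\colon(x_1^2x_4+x_2^4+x_3^4+x_4^{2h}=0)\subset\P(2h-1,h,h,2).
\]
For large $h$ the variable $x_4$ is much lighter than the others. If we give it weight zero and ask that the first three monomials have degree one, we find the weights $A=(\frac12,\frac14,\frac14,0)$. The error in this approximation is
\[
e=a-dA=(-1,0,0,2).
\]
Its entries add up to $1$, and it is a second grading, in which every monomial of $F$ that is at most linear in $x_4$ has degree zero.

Any large gap in the weights produces a second grading with these properties. Quasismoothness then requires each nonzero error on a heavy variable to be matched by an error of the opposite sign and at least twice the size. Since the errors add up to $1$, very little is possible, and well-formedness leaves only the pattern $(-1,0,\dots,0,2)$.

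The comparison with limiting weights occurs in both~\cite{KS} and~\cite{JK2}. The matching of errors is due to Kreuzer and Skarke: the case $\varepsilon=-1$ of~\eqref{eq!count} below is essentially the count in their proof of~\cite[Theorem~2]{KS}. Our contribution is to replace the limit by an explicit approximation, to apply the count with both signs, and to use the integrality of the weights to determine~$e$.

\section{The quasismooth bound}
In this section $X\colon(F=0)\subset\P(a_1,\dots,a_s)$ is well-formed and quasismooth of degree $d$. Except when using the notation $X(b,h)$, we order the weights so that $a_1\ge\cdots\ge a_s$. Since $s\ge4$ and $k\ge-1$,
\begin{equation}\label{eq!noquad}
a_i+a_j\le d-k-(s-2)<d\qquad\text{ whenever }i\ne j.
\end{equation}

\subsection{Quasismoothness along strata}
We need the easy half of the standard criterion~\cite[Theorem~8.1]{IF}. For a set of indices $J$, a \emph{$J$-monomial} is a monomial in the $x_i$ with $i\in J$.

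\begin{lem}\label{lem!qs}
Let $f$ be any weighted homogeneous polynomial whose only critical point is the origin, and let $J\ne\emptyset$. Either $f$ contains a $J$-monomial, or there are at least $\abs{J}$ indices $j\notin J$ for which $f$ contains $x_j$ times a $J$-monomial.
\end{lem}

\begin{proof}
If $f$ contains no $J$-monomial then $\partial f/\partial x_i$ vanishes on the coordinate subspace $\C^J$ for every $i\in J$. The other partial derivatives therefore cut out the origin in $\C^J$, so at least $\abs{J}$ of them are not identically zero there.
\end{proof}

Set $x_0=1$ and $a_0=0$. Taking $J=\{i\}$, we choose for each $i=1,\dots,s$ a monomial $x_i^{m_i}x_{j_i}$ of $F$ with $j_i\in\{0,\dots,s\}\setminus\{i\}$. By~\eqref{eq!noquad},
\begin{equation}\label{eq!tangent}
m_ia_i+a_{j_i}=d\qquad\text{ with }\qquad m_i\ge2.
\end{equation}
In particular every weight is at most $d/2$, and so $m_ia_i\ge d/2$.

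\subsection{Solving for approximate weights}
For $0\le r\le s$ consider the equations
\begin{equation}\label{eq!approx}
m_iA_i+A_{j_i}=1\quad\text{ for }1\le i\le r,\qquad\text{ where }A_0=0\text{ and }A_j=0\text{ for }j>r.
\end{equation}
Each row of their $r\times r$ matrix $M_r$ has diagonal entry $m_i\ge2$ and at most one other nonzero entry, equal to~$1$. So $M_r$ is strictly diagonally dominant, and there is a unique solution $A$, which is rational. Let $D_r$ be the least common denominator of the $A_i$, with $D_0=1$. Note that $D_r$ depends only on the pairs $(m_1,j_1),\dots,(m_r,j_r)$.

\begin{lem}\label{lem!den}
We have $D_s=d$, and $D_r\le\prod_{i=1}^r(d/a_i)$ for every $r$.
\end{lem}

\begin{proof}
When $r=s$ the solution is $A_i=a_i/d$, and the weights have gcd~$1$. In general $D_r$ divides $\det M_r$. Multiply the $j$th column of $M_r$ by $a_j/d$, for each $j$. By~\eqref{eq!tangent} the result is a non-negative matrix with row sums at most~$1$, so its determinant has absolute value at most~$1$.
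\end{proof}

\subsection{Gaps in the weights}
\begin{lem}\label{lem!gap}
Suppose that $d>CD_ra_{r+1}$ for some $0\le r<s$. Then $k=-1$ and, up to order, $X$ has the weights and degree of $X(b,h)$ for some odd $h\ge3$ and some $b$ with $\gcd(b_1,\dots,b_{s-2})=1$.
\end{lem}

\begin{proof}
Call the indices $1,\dots,r$ \emph{heavy} and $r+1,\dots,s$ \emph{light}, and write $\alpha=a_{r+1}$. With $A$ as in~\eqref{eq!approx}, define $e_i=a_i-dA_i$. Then $e_0=0$, and
\begin{equation}\label{eq!e}
e_j=a_j\quad\text{ for light }j,\qquad\qquad e_{j_i}=-m_ie_i\quad\text{ for heavy }i.
\end{equation}

\smallskip\noindent\emph{Step 1: the second grading.}
Since $m_i\ge2$, the largest of the $\abs{e_i}$ does not occur at a heavy index, so it equals $\alpha$. Hence
\[
\abs{e_i}\le\alpha/m_i\le2\alpha a_i/d\qquad\text{ for heavy }i.
\]
Let $\prod x_i^{\mu_i}$ be a monomial of degree $d$ with at most one light factor, counted with multiplicity. Its heavy part has degree at most $d$. The sum of the heavy weights is at most $d-k-1\le d$. Therefore
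\begin{equation}\label{eq!small}
\Bigl|\sum\mu_ie_i\Bigr|\le2\alpha+\alpha\le C\alpha
\qquad\text{ and }\qquad
\Bigl|k+\sum e_i\Bigr|\le\abs{k}+2\alpha+(s-r)\alpha\le C\alpha.
\end{equation}
But $\sum\mu_ie_i=d(1-\sum\mu_iA_i)$ and $k+\sum e_i=d(1-\sum A_i)$ are integer multiples of $d/D_r$, which exceeds $C\alpha$. So both vanish:
\begin{equation}\label{eq!zero}
\sum\mu_ie_i=0\quad\text{ for every such monomial,}\qquad\text{ and }\qquad\sum e_i=-k.
\end{equation}

\smallskip\noindent\emph{Step 2: matching the errors.}
Let $\varepsilon=\pm1$ and $t>0$. We claim that
\begin{equation}\label{eq!count}
\#\{i\text{ heavy}\mid\varepsilon e_i\ge t\}\le\#\{j\mid-\varepsilon e_j\ge2t\}.
\end{equation}
Let $J$ be the set on the left, which we may assume is nonempty. By~\eqref{eq!zero} no $J$-monomial has degree~$d$. Lemma~\ref{lem!qs} therefore gives $\abs{J}$ indices $j\notin J$ for which $F$ contains some $x_j\prod_{i\in J}x_i^{\mu_i}$. Here $\sum_{i\in J}\mu_i\ge2$ by~\eqref{eq!noquad}, so~\eqref{eq!zero} gives $-\varepsilon e_j=\sum_{i\in J}\mu_i\varepsilon e_i\ge2t$. This proves the claim.

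Now set
\[
P=\sum_{i\text{ heavy}}\max\{e_i,0\},\qquad
N=\sum_{i\text{ heavy}}\max\{-e_i,0\},\qquad
W=\sum_{j\text{ light}}a_j.
\]
Integrating~\eqref{eq!count} over $t>0$ for each sign, and using~\eqref{eq!zero}, we obtain
\[
2P\le N\qquad\text{ and }\qquad2N\le P+W=N-k.
\]
Thus $N\le-k$ and $1\le W\le-2k$, which forces $k=-1$. The number $N-P=W-1$ is an integer, and $N/2\le N-P\le N\le1$. Hence
\[
(P,N,W)=(0,0,1)\quad\text{ or }\quad(0,1,2).
\]

\smallskip\noindent\emph{Step 3: reading off the weights.}
If $e_i=0$ then $d$ divides $D_ra_i$. So
\begin{equation}\label{eq!gcd}
\text{the gcd of any nonempty set of weights $a_i$ with $e_i=0$ is at least $d/D_r>C$.}
\end{equation}
If $(P,N,W)=(0,0,1)$ then $e_1=\cdots=e_{s-1}=0$, and~\eqref{eq!gcd} contradicts~\eqref{eq!wf}. Thus $(P,N,W)=(0,1,2)$. Let $J=\{i\mid e_i<0\}$. Only the light indices have $e_j>0$, so~\eqref{eq!count} with $\varepsilon=-1$ and small $t$ gives $\abs{J}\le s-r$. For the same reason~\eqref{eq!e} shows that $j_i$ is light for each $i\in J$, and that
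\[
\sum_{i\in J}a_{j_i}/m_i=N=1.
\]

Suppose that the light weights are $1,1$. Then $J$ has two elements, each with $m_i=2$ and with weight $a=(d-1)/2$. These four weights already add up to $d+1$, so $X$ has degree $2a+1$ in $\P(a,a,1,1)$. Now~\eqref{eq!wf} gives $a=1$ and $d=3$, contrary to $d>C$.

So the only light weight is $a_s=2$. Then $J=\{i\}$, with $m_i=2$ and $a_i=d/2-1$. The remaining $s-2$ weights have error zero and add up to $d/2$. Their gcd $h$ is greater than $C$ by~\eqref{eq!gcd}, and is odd by~\eqref{eq!wf}. Writing them as $hb_1,\dots,hb_{s-2}$ gives $d=2hc$ and $a_i=hc-1$.
\end{proof}

\subsection{One-parameter series}
The quasismoothness in part~(1) of the next lemma is~\cite[Lemma~2.4]{JK2}, and we use the equation given in~\cite[\S1.4]{BK}.

\begin{lem}\label{lem!series}
Let $h\ge1$ be odd and $\gcd(b_1,\dots,b_{s-2})=1$.
\begin{enumerate}
\item
If $b$ is admissible then $X(b,h)$ is well-formed and quasismooth.
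\item
If $h\ge3$ and $X(b,h)$ is well-formed and quasismooth then $b$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
Use coordinates $x,y_1,\dots,y_{s-2},z$ of weights $hc-1,hb_1,\dots,hb_{s-2},2$.

(1) If $f(y)$ defines a quasismooth $T_{2c}$ then $x^2z+z^{hc}+f(y)$ has no critical point other than the origin. Any $s-3$ of the $hb_i$ have gcd $h$, which is coprime to both $2$ and $hc-1$. So any $s-1$ weights have gcd~$1$, and the gcd of any $s-2$ weights divides $2$ or~$h$.

(2) Let $F$ define $X(b,h)$ and put $f(y)=F(0,y,0)$. The degrees $hc+1$ of $\partial F/\partial x$ and $2hc-2$ of $\partial F/\partial z$ are not divisible by $h$, so both derivatives vanish on $x=z=0$. Every critical point of $f$ is therefore a critical point of $F$, and so $T_{2c}$ is quasismooth.

Suppose that a prime $p$ divides all the $b_i$ but one, say $b_1$. Then $c\equiv b_1\not\equiv0$ modulo~$p$. By Lemma~\ref{lem!qs}, $f$ contains a monomial $y_2^m$ or $y_2^my_j$, so $2c\equiv0$ or $b_1$ modulo~$p$. This forces $p=2$ with $c$ odd. But then $hb_1$ is the only odd weight of $X(b,h)$, contrary to~\eqref{eq!wf}.
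\end{proof}

\begin{rem}
Part~(2) fails for $h=1$. The fourteen one-parameter series removed by hand in~\cite[\S3.3]{BK} all have the form $X(b,h)$, for instance with $b=(107,84,15,8)$, and only their first members are well-formed and quasismooth.
\end{rem}

\subsection{Analysis of singularities}
This material is standard. The consequences that we draw from it for $\abs{k}\le1$ can also be found in~\cite[\S2]{ETW} and, for the series, in~\cite[\S3.3]{BK}.

The \emph{age} of a linear map of finite order with eigenvalues $\exp(2\pi\sqrt{-1}\,t_j)$, $0\le t_j<1$, is $\sum t_j$. Let $G$ be a finite cyclic group acting linearly on $V$, freely in codimension one. The Reid--Tai criterion~\cite[(4.11)]{YPG} states that $V/G$ is canonical (respectively terminal) if and only if every nontrivial element of $G$ has age at least~$1$ (respectively greater than~$1$).

Call a rational number $0<\theta<1$ \emph{relevant} if its denominator either divides at least two weights, or divides exactly one weight and does not divide~$d$. Writing $\{\cdot\}$ for the fractional part, set
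\[
\age(\theta)=\sum_{i=1}^s\{\theta a_i\}-\{\theta d\}.
\]

\begin{lem}\label{lem!age}
The singularities of $X$ are $\Q$-factorial. They are canonical (respectively terminal) if and only if $\age(\theta)\ge1$ (respectively $>1$) for all relevant $\theta$. Each of these ages is positive and congruent to $-k\theta$ modulo~$\Z$.
\end{lem}

\begin{proof}
Let $p\ne0$ be a point of the affine cone over $X$, with stabiliser $G\subset\C^*$. Near the image of $p$, the variety $X$ is analytically $V/G$, where $V$ is the quotient of $\ker dF_p$ by the tangent line to the $\C^*$-orbit. So $X$ is $\Q$-factorial. By well-formedness $G$ acts freely in codimension one on $V$. It acts trivially on the tangent line to the orbit, and with weight $d$ on $\C^s/\ker dF_p$. Hence an element $\zeta=\exp(2\pi\sqrt{-1}\,\theta)\ne1$ of $G$ acts on $V$ with age equal to $\age(\theta)$, and this is positive. The congruence follows from $\sum a_i-d=-k$.

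It remains to check that $\zeta$ fixes some $p\ne0$ on the cone exactly when $\theta$ is relevant. Let $n$ be the denominator of $\theta$. The fixed subspace of $\zeta$ is spanned by the $x_i$-axes with $n\mid a_i$. If it has dimension at least two then it meets the cone away from the origin. Suppose that it is a single $x_i$-axis. If $n\nmid d$ then $F$ vanishes on this axis. If $n\mid d$ then~\eqref{eq!tangent} forces $j_i=0$, so $F$ contains $x_i^{m_i}$ and vanishes on the axis only at the origin.
\end{proof}

\section{Classifications of hypersurfaces}
\subsection{Arbitrary dimension}
\begin{proof}[Proof of Theorems~\ref{thm!cy} and~\ref{thm!fano}]
Suppose that $X$ does not belong to a family $X(b,h)$ with $b$ admissible and $h\ge3$ odd; this is automatic if $k\ge0$. Lemmas~\ref{lem!gap} and~\ref{lem!series}(2) give
\begin{equation}\label{eq!bound}
m_{r+1}\le d/a_{r+1}\le CD_r\qquad\text{ for all }0\le r<s.
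\end{equation}
Put $u_r=C\prod_{i=1}^r(d/a_i)$. By Lemma~\ref{lem!den} we have $CD_r\le u_r$, so $u_{r+1}\le u_r^2$. Since $u_0=C$,
\[
d=D_s\le u_s/C\le C^{2^s-1}.
\]
This proves the degree bound in both theorems.

The series exist by Lemma~\ref{lem!series}(1). When $s=4$ the only admissible $b$ is $(1,1)$. When $s\ge5$, an admissible $b$ with $T_{2c}\colon(f=0)$ gives a quasismooth hypersurface
\begin{equation}\label{eq!S}
S_{2c}\colon(x^2=f(y))\subset\P(c,b_1,\dots,b_{s-2})
\end{equation}
with $k=0$. It is well-formed, because any $s-3$ of the $b_i$ have gcd~$1$ and $c$ divides the degree. The bound just proved, applied in $s-1$ variables, therefore bounds $c$. So there are finitely many admissible~$b$.

By Lemma~\ref{lem!age}, whether $X$ is canonical or terminal depends only on its weights and degree. If $k=0$ the relevant ages are positive integers, so $X$ is canonical. The cohomology vanishing holds because $\C[x_1,\dots,x_s]/(F)$ is Cohen--Macaulay. If $k=\pm1$ no relevant age is an integer, so canonical implies terminal. Finally, for $X(b,h)$ with $h\ge3$ odd, the number $\theta=(h+1)/(2h)$ has denominator $h$. It is therefore relevant, and
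\[
\age(\theta)=\{-\theta\}+\{2\theta\}=\frac{h-1}{2h}+\frac1h<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor!jk}]
By Theorem~\ref{thm!fano}, all but finitely many of the given points lie on the finitely many lines obtained by permuting the weights in
\[
\{(hc-1,hb_1,\dots,hb_{s-2},2,2hc)\mid h\in\Q\},\qquad b\text{ admissible}.
\]
One of these lines contains two of the points, and so is the given line. The weights on it are positive integers satisfying~\eqref{eq!wf} exactly when $h$ is a positive odd integer, and then Lemma~\ref{lem!series}(1) applies.
\end{proof}

\subsection{Fourfolds}\label{sec!four}
The case $s=6$ of the results above is~\cite[Corollary~1.4]{BK} together with~\cite[Theorems~1.1--1.3]{BK} without their numerical values. (A member of a family means a quasismooth member here.) To describe those values we search over the monomials $x_i^{m_i}x_{j_i}$, as in~\cite{C3f,KS,JK2,BK}. The bound~\eqref{eq!bound} makes every branch of the search end in a single candidate. Let $\cL(s,k)$ be the set of tuples $(a_1,\dots,a_s,d)$ obtained as follows.

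\subsubsection*{Step 1}
For $r=0,\dots,s-1$ in turn, compute $D_r$ from the pairs already chosen, and then choose $j_{r+1}\in\{0,\dots,s\}\setminus\{r+1\}$ and $2\le m_{r+1}\le CD_r$ in all possible ways.

\subsubsection*{Step 2}
Solve~\eqref{eq!approx} with $r=s$, and set $d=D_s$ and $a_i=dA_i$.

\subsubsection*{Step 3}
Keep the tuple if $a_1\ge\cdots\ge a_s\ge1$ and $d-\sum a_i=k$, condition~\eqref{eq!wf} holds, and $X_d$ is quasismooth. By~\cite[Theorem~8.1]{IF}, the last condition holds if and only if the sum of all monomials of degree $d$ satisfies the conclusion of Lemma~\ref{lem!qs} for every nonempty~$J$.

\medskip
The set $\cL(s,k)$ is finite by construction. By~\eqref{eq!bound} and Lemma~\ref{lem!den} it contains every well-formed, quasismooth family, except possibly for some $X(b,h)$ with $b$ admissible and $h\ge3$. In particular it contains every family with canonical singularities. Completing the square shows that a general hypersurface of degree $2c$ in $\P(c,b_1,\dots,b_{s-2})$ has the form~\eqref{eq!S}, so the admissible $b$ for $s=6$ can be read off from $\cL(5,0)$. The six numbers in~\cite[Theorems~1.1--1.3]{BK} are therefore the sizes of the sets in Table~\ref{tab!counts}.

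\begin{table}[ht]
\caption{The fourfold classification as finite sets. The last column is quoted from~\cite{BK} and is not proved here.}\label{tab!counts}
\centering
\begin{tabular}{rllr}
\toprule
$k$&Families&Set&Size in~\cite{BK}\\
\midrule
$1$&all&$\cL(6,1)$&$1\,338\,926$\\
$1$&canonical&elements of $\cL(6,1)$ with all relevant ages $>1$&$649$\\
$0$&all&$\cL(6,0)$&$1\,100\,055$\\
$-1$&series&$(c,b,2c)\in\cL(5,0)$ with any three $b_i$ of gcd $1$&$1597$\\
$-1$&sporadic&elements of $\cL(6,-1)$ in no series&$1\,233\,322$\\
$-1$&terminal&elements of $\cL(6,-1)$ with all relevant ages $>1$&$11\,618$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Notes on computation}
We have not run this enumeration, and make no claim about its speed. The last entry of Table~\ref{tab!counts} is the figure in~\cite[Theorem~1.3]{BK}; the discussion following that theorem also gives $11\,617$. Nothing proved here depends on any of these values.

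An implementation should prune the search. The estimates~\eqref{eq!small} do not use the hypothesis of Lemma~\ref{lem!gap}, so whenever $\sum A_i\ne1$ they give
\[
m_{r+1}\le C\Big/\Bigl|1-\sum A_i\Bigr|.
\]
This is similar to the bounds used in~\cite[\S2.2]{BK}. The equality $\sum A_i=1$ corresponds to the degenerate case there, in which the next exponent is left unbounded and one passes to a polyhedron of solutions. Lemma~\ref{lem!gap} supplies the missing bound.

\end{document}
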